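\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\Rs}{{}^{(3)}\!R}
\newcommand{\Dini}{\mathrm{D}}
\begin{document}

\begin{flushleft}
{\Large\bf Scalar tensor theory: cosmic no hair theorems with coupled matter and with large inhomogeneities}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the cosmic no hair conjecture in scalar tensor gravity for two classes of spacetimes, with no smallness assumption on the initial data. The Einstein frame potential may have any asymptotic logarithmic slope $\lambda<\sqrt2$, which is the whole inflationary range. For Bianchi models I--VIII with general coupled matter, we find a condition on the coupling which suffices for isotropization and is sharp up to the case of equality. For inhomogeneous $T^2$-symmetric solutions without ordinary matter, with arbitrary gravitational waves and twist, we prove isotropization and future geodesic completeness. The latter theorem is new even for a cosmological constant, where it removes, for vacuum and scalar fields, the a priori hypothesis introduced by Andr\'easson and Ringstr\"om. For power law potentials in the Jordan frame the results reduce to three explicit inequalities.
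\end{abstract}

\section{Introduction}

The cosmic no hair conjecture (CNHC) asserts that an expanding universe driven by vacuum energy forgets its initial anisotropy and inhomogeneity. It goes back to Gibbons and Hawking (1977) \cite{GH} and Hawking and Moss (1982) \cite{HM}. Wald (1983) \cite{Wald} proved it for Bianchi types I--VIII with a cosmological constant. Kitada and Maeda (1992, 1993) \cite{KM} treated a scalar field with potential $V_0e^{-\lambda\phi}$, $\lambda^2<2$, and matter not coupled to it; see also Lee (2005) \cite{Lee}. Rendall (2004, 2005) \cite{Rendall} covered potentials with a positive lower bound or with $V'/V\to0$.

In scalar tensor theory the scalar field couples to the curvature in the Jordan frame, and to the matter in the Einstein frame. Early results, including the Brans--Dicke case with constant vacuum energy, are reviewed by Coley (1999) \cite{Coley}. The most general homogeneous theorem known to us is due to Bieli (2006) \cite{Bieli}. For potentials that decay to zero he obtained acceleration when $\limsup|V'|/V<\sqrt{2/3}$, and isotropization only when $V'/V\to0$. Mukerji, Mazumder, Biswas and Chakraborty (2011) \cite{MMBC} imposed Wald's energy conditions on an effective stress tensor, and arrived at the window $1/8<\beta^2<1/4$ for the coupling parameter.

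Less is known without homogeneity. Ringstr\"om (2009) \cite{Ring} proved the stability of power law inflation under small perturbations, and Ib\'a\~nez and Olasagasti (1996) \cite{IO} examined exact inhomogeneous solutions. For large data and a cosmological constant, Tchapnda and Rendall (2003) \cite{TR} treated plane and hyperbolic symmetry. Andr\'easson and Ringstr\"om (2016) \cite{AR} proved the CNHC in Gowdy symmetry with Vlasov matter. For general $T^2$ symmetry, where the twist does not vanish, they had to assume a late time lower bound on the lapse, called $\lambda$-asymptotics, and they left its proof open. Radermacher (2017) \cite{Rad} proved global existence for $T^2$-symmetric scalar fields. Her no hair theorem needs the same assumption, and it needs the potential to be constant.

In this paper we go beyond both lines of work. Section 2 sets up the two frames. Section 3 proves isotropization of Bianchi models with coupled matter for every asymptotic slope $\lambda<\sqrt2$, under a sharp condition on the coupling (Theorem 1). Section 4 contains the main result: every $T^2$-symmetric solution loses its hair, for any twist and for a class of potentials that includes constants and all inflationary exponentials (Theorems 2 and 3). Section 5 gives the consequences in the Jordan frame (Theorem 4), and shows that the window of \cite{MMBC} is neither necessary nor sufficient.

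\section{Scalar tensor theory in the two frames}

We put $8\pi G=1$ and mark Jordan frame quantities with a hat. The action used in \cite{MMBC} is
\begin{equation}\label{action}
I=\int d^4x\sqrt{-\hat g}\left[\frac F2\hat R-\frac{3(1-4\beta^2)}{16\beta^2}\frac{(\hat\nabla F)^2}{F}-U\right]+I_m[\hat g],\qquad F>0 .
\end{equation}
The substitution
\begin{equation}\label{conf}
g=F\hat g,\qquad F=e^{2\chi\phi},\qquad \chi=\sqrt{2/3}\,\beta,\qquad V=U/F^2
\end{equation}
leads to the Einstein frame, with Lagrangian $\frac12R-\frac12(\nabla\phi)^2-V(\phi)$ and matter action $I_m[g/F]$. If the Brans--Dicke parameter depends on $F$, then $\chi=\frac12\,d\ln F/d\phi$ is a function of $\phi$. We allow this in Sections 3 and 4. Throughout, $V$ is smooth and positive, and
\[
\ell(\phi)=-V'(\phi)/V(\phi).
\]

Consider a spacelike foliation with lapse $N$, unit normal $e_0$, induced metric $\bar g$, connection $\bar\nabla$ and scalar curvature $\Rs$. Write its second fundamental form as $k_{ab}=H\bar g_{ab}+\sigma_{ab}$, and put $\sigma^2=\frac12\sigma_{ab}\sigma^{ab}$. Let $\rho$ and $p$ be the energy density and mean pressure of the matter relative to $e_0$. We say that a solution \emph{has no hair, with slope $\lambda\in[0,\sqrt2)$}, if $H>0$ at late times and, uniformly on the slices,
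\begin{equation}\label{NH}
\frac{\sigma^2+|\Rs|+\rho+|\bar\nabla\phi|^2+|\bar\nabla\ln N|^2}{H^2}\to0,\quad
\frac{e_0\phi}{H}\to\lambda,\quad \frac V{H^2}\to3-\frac{\lambda^2}2 .
\end{equation}
These are the values in the flat Friedmann model with scale factor $t^{2/\lambda^2}$, or in de Sitter space if $\lambda=0$.

\section{CNHC in the Einstein frame: Bianchi models with matter}

Take a model of Bianchi type I--VIII, so that $\Rs\le0$ \cite{Wald}. As in Wald's theorem, we assume that it expands initially and exists for all future proper time $t$. The matter may be tilted and may have anisotropic stresses. We impose the following conditions.
\begin{itemize}
\item[(a)] $V'$ is bounded on each set $\{V\le\mathrm{const}\}$, $\liminf_{\phi\to-\infty}V>0$, and $\ell\to\lambda\in[0,\sqrt2)$ as $\phi\to+\infty$.
\item[(b)] $\chi$ is bounded, $\rho\ge0$, and $p=w\rho$ with $w(t)\in[w_-,w_+]$, where $w_->-1$.
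\item[(c)] For $w=w_-$ and $w=w_+$,
\begin{equation}\label{C}
\liminf_{\phi\to+\infty}\,\bigl[3(1+w)+\lambda\chi(\phi)(1-3w)\bigr]>\lambda^2 .
\end{equation}
\end{itemize}
The dominant and strong energy conditions give $[w_-,w_+]=[-\frac13,1]$, but they are not required.

With $S=\sigma^2-\frac12\Rs+\rho\ge0$, the constraint, the Raychaudhuri equation and the scalar field equation read
\begin{align}
3H^2&=\tfrac12\dot\phi^2+V+S,\label{b1}\\
\dot H&=-\tfrac12\dot\phi^2-\sigma^2+\tfrac16\Rs-\tfrac12(1+w)\rho,\label{b2}\\
\ddot\phi&=-3H\dot\phi+\ell V+\chi(1-3w)\rho.\label{b3}
\end{align}
Hence $H$ stays positive and is non-increasing, with a limit $H_\infty\ge0$.

Suppose first that $H_\infty>0$. This case is essentially in \cite{Rendall,Bieli}. By (\ref{b2}), $S$ and $\dot\phi^2$ are integrable. By (\ref{b1}) and (a), both $\ddot\phi$ and
$\dot S=6H\dot H+3H\dot\phi^2-\chi(1-3w)\rho\dot\phi$ are bounded. So $S$ and $\dot\phi$ tend to zero, and (\ref{NH}) holds with slope $0$.

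Now suppose that $H_\infty=0$. Then $V\to0$, so $\phi\to+\infty$ and $\ell\to\lambda$. Since $\dot H\ge-CH^2$, the time $\tau=\int H\,dt$ tends to infinity. Put $x=\dot\phi/H$. Then $|x|\le\sqrt6$, so $6-\lambda x$ lies between two positive constants. Define
\begin{equation}\label{Z}
Z=\frac{2(6-\lambda^2)V}{(6H-\lambda\dot\phi)^2}
=1-\frac{6(x-\lambda)^2+2(6-\lambda^2)S/H^2}{(6-\lambda x)^2}\in(0,1],
\end{equation}
where the second form follows from (\ref{b1}). Monotone functions of this kind are known for uncoupled flat Friedmann models \cite{ALU}. We differentiate with (\ref{b2}) and (\ref{b3}), and replace $\lambda^2(V+\frac12\dot\phi^2)$ by $\lambda^2(3H^2-S)$. This gives
\begin{multline}\label{dZ}
\frac{d\ln Z}{dt}=(\lambda-\ell)\dot\phi+\frac{2}{6H-\lambda\dot\phi}\Bigl\{3(\dot\phi-\lambda H)^2+(6-\lambda^2)\sigma^2-\tfrac12(2-\lambda^2)\Rs\\
+\bigl[3(1+w)+\lambda\chi(1-3w)-\lambda^2\bigr]\rho+\lambda(\ell-\lambda)V\Bigr\}.
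\end{multline}
The square bracket is affine in $w$, so by (\ref{C}) it has a positive lower bound at late times. Comparison with (\ref{Z}) yields a constant $c_0>0$ with
\[
d\ln Z/d\tau\ge c_0(1-Z)-o(1).
\]
For any $\varepsilon>0$, therefore, $\ln Z$ eventually grows at a rate of at least $c_0\varepsilon/2$ whenever $Z\le1-\varepsilon$. Thus $Z\to1$, which means that $x\to\lambda$ and $S/H^2\to0$. We have proved the following.

\begin{theorem}
Under (a)--(c), every initially expanding, future global solution of Bianchi type I--VIII has no hair. The slope is $0$ if $H_\infty>0$, and $\lambda$ if $H_\infty=0$. In the two cases $-\dot H/H^2$ tends to $0$ and to $\lambda^2/2$ respectively, so the expansion is eventually accelerated.
\end{theorem}

The two inequalities are sharp up to equality. To see this, take $V=V_0e^{-\lambda\phi}$ with $\lambda>0$ and $\chi$ constant. If (\ref{NH}) holds with slope $\lambda'$, then (\ref{b2}) and (\ref{b3}) give $dx/d\tau\to(3-\lambda'^2/2)(\lambda-\lambda')$. Since $x$ converges, $\lambda'=\lambda$.

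Let (\ref{C}) be strictly reversed for some $w$, and take any flat Friedmann solution containing a fluid with $p=w\rho$ and $\rho>0$. The fluid obeys $\dot\rho=-3H(1+w)\rho-\chi(1-3w)\rho\dot\phi$. So (\ref{NH}) would imply
\[
\frac d{d\tau}\ln\frac\rho{H^2}\to\lambda^2-3(1+w)-\lambda\chi(1-3w)>0,
\]
which contradicts $\rho/H^2\to0$. This is the linear instability familiar from coupled quintessence \cite{Am}. Theorem 1 shows that it is the only obstruction caused by the matter.

If instead $\lambda^2>2$, there is the well known open Friedmann solution
\begin{equation}\label{open}
\rho=0,\quad H=\frac1t,\quad\dot\phi=\frac2{\lambda t},\quad V=\frac4{\lambda^2t^2},\quad\frac{\Rs}{H^2}=-6\Bigl(1-\frac2{\lambda^2}\Bigr),
\end{equation}
which never loses its curvature.

\section{CNHC in the Einstein frame: inhomogeneous models}

In this section there is no ordinary matter, so the coupling plays no role. We assume that, for some constant $\lambda_*\in[0,\sqrt2)$,
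\begin{equation}\label{V}
\ell\equiv0\qquad\text{or}\qquad 0<\ell\le\lambda_*\ \text{ with }\ \ell\to\lambda\ \text{ as }\phi\to+\infty .
\end{equation}
In the first case we take $\lambda=\lambda_*=0$. This class contains every finite sum of terms $V_ie^{-\lambda_i\phi}$ with $V_i>0$ and $0\le\lambda_i<\sqrt2$. We write
\[
\delta=1-\lambda_*^2/2\in(0,1],\qquad b=2+\delta .
\]
Constants $C$ may depend on the solution.

\subsection{Field equations}

A $T^2$-symmetric metric on $[\tau_0,\infty)\times T^3$ in areal coordinates has the form
\begin{multline}\label{metric}
g=N^2\bigl(-d\tau^2+c^{-2}d\theta^2\bigr)+e^{2\tau+P}\bigl[dx_1+Q\,dx_2+(G_1+QG_2)d\theta\bigr]^2\\
+e^{2\tau-P}(dx_2+G_2\,d\theta)^2,
\end{multline}
where the metric functions and $\phi$ depend on $\tau$ and $\theta\in S^1$. We use the following theorem of Radermacher \cite[Theorem 1.2]{Rad}: if $V$ is smooth and non-negative, then smooth initial data at $\tau_0$ determine a unique smooth solution for all $\tau\ge\tau_0$.

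The two twist quantities $J,K$ are constant, and they transform linearly under rotations of $(x_1,x_2)$ on the covering space. We may therefore take $J=0$. Gowdy symmetry is the special case $K=0$. Introduce
\[
\p_\pm=\p_\tau\pm c\,\p_\theta,\qquad y=N^2V,\qquad z=\tfrac14K^2N^2e^{P-6\tau},\qquad s=y+z,
\]
\[
u_\pm=1+\tfrac12\p_\pm P,\qquad q_\pm=\tfrac12e^P\p_\pm Q,\qquad f_\pm=\p_\pm\phi,\qquad d_\pm^2=(u_\pm-1)^2+q_\pm^2 .
\]
The field equations are listed in the introduction of \cite{Rad}, in terms of variables $t$, $\alpha$ and a metric function $\lambda$, which we call $\nu$. The dictionary is $t=e^{2\tau}$, $c=2t\sqrt\alpha$ and $N^2=4t^{3/2}e^{\nu/2}$. The first order equations become
\begin{gather}
\p_\tau\ln c=2-s,\qquad \p_\pm\ln N^2=3-s+d_\pm^2+\tfrac12f_\pm^2,\label{cN}\\
\p_\tau G_1+Q\,\p_\tau G_2=0,\qquad\p_\tau G_2=-KN^2e^{P-4\tau}/c .\label{G}
\end{gather}
With $\mathcal L=\p_\tau^2+s\,\p_\tau-(c\,\p_\theta)^2$, the wave equations become
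\[
\mathcal LP=e^{2P}\p_+Q\,\p_-Q-2z,\quad
\mathcal LQ=-\p_+P\,\p_-Q-\p_-P\,\p_+Q,\quad \mathcal L\phi=\ell y .
\]
The equation for $c$ gives $\mathcal L=\p_\mp\p_\pm+(s-1)\p_\pm+\p_\mp$. Hence
\begin{align}
\p_\mp u_\pm&=-(s-1)u_\pm-u_\mp+2q_+q_-+y,\label{u}\\
\p_\mp q_\pm&=-(s-1)q_\pm+(1-2u_\pm)q_\mp,\label{q}\\
\p_\mp f_\pm&=-(s-1)f_\pm-f_\mp+\ell y.\label{f}
\end{align}
From (\ref{cN}) we also obtain
\begin{align}
\p_\pm\ln y&=b-s+B_\pm,\quad B_\pm=d_\pm^2+\tfrac12(f_\pm-\ell)^2+\tfrac12(\lambda_*^2-\ell^2)\ge0,\label{y}\\
\p_\pm z&=z\bigl(-4-s+u_\pm^2+q_\pm^2+\tfrac12f_\pm^2\bigr).\label{z}
\end{align}

When $z=0$, equation (\ref{y}) forces $\liminf y\ge b>2$, and then the waves are damped. For a cosmological constant this is the starting point of \cite{AR}. With twist, the term $z$ in $s$ could drive $y$ to zero, and the waves could in turn sustain $z$. Our task is to exclude this.

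We estimate along light rays, as in \cite{Mon,BCIM,AR}, in the following form. Let the region be the strip, or the causal past of a point in the $(\tau,\theta)$ plane. Let $m(\tau)$ be the maximum, over its slice at time $\tau$, of finitely many continuous functions $h_j$. To each $h_j$ attach a direction $L_j\in\{\p_+,\p_-,\p_\tau\}$. The integral curves of $L_j$ stay in the region towards the past. So at any point where $h_j=m(\tau)$,
\begin{equation}\label{dini}
\Dini m(\tau):=\limsup_{\varepsilon\downarrow0}\frac{m(\tau)-m(\tau-\varepsilon)}\varepsilon\le L_jh_j,
\end{equation}
provided $L_jh_j$ exists as a derivative from the past. The function $m$ is continuous, so the usual comparison theorem for differential inequalities applies to it.

\subsection{Decay of the twist}

The main idea is to measure the waves against the weight
\[
\mu=\min(1,\,y/b),\qquad\text{with}\qquad Y=y/\mu=\max(y,b).
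\]
Its derivatives from the past exist and satisfy
\begin{equation}\label{mu}
\p_\pm\ln\mu=Y-s+E_\pm,\qquad E_\pm\ge0 .
\end{equation}
Indeed, $E_\pm=B_\pm$ where $y<b$, by (\ref{y}), and $E_\pm=z$ where $y>b$. Where $y=b$, a one-sided derivative of the minimum equals that of one of the two branches.

\medskip\noindent\emph{Step 1: gravitational waves.}
Put $\xi_\pm=(\xi^1_\pm,\xi^2_\pm)=(u_\pm/\mu-1,\;q_\pm/\mu)$ and abbreviate $E=E_\mp$. Equations (\ref{u}), (\ref{q}) and (\ref{mu}) give
\begin{align*}
\p_\mp\xi^1_\pm&=-(Y+E-1)\xi^1_\pm-\xi^1_\mp+2\mu\,\xi^2_+\xi^2_--E,\\
\p_\mp\xi^2_\pm&=-(Y+E-1)\xi^2_\pm+(1-2\mu)\xi^2_\mp-2\mu\,\xi^1_\pm\xi^2_\mp .
\end{align*}
The cubic terms cancel in $\xi_\pm\cdot\p_\mp\xi_\pm$, and $|1-2\mu|\le1$. So where $\xi_\pm\ne0$,
\[
\p_\mp|\xi_\pm|\le-(Y+E-1)|\xi_\pm|+|\xi_\mp|+E .
\]
Let $M(\tau)$ be the maximum of $|\xi_+|$ and $|\xi_-|$ on the slice. Whenever $M\ge1$, (\ref{dini}) gives
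\[
\Dini M\le-(Y-2)M-E(M-1)\le-\delta M .
\]
Hence $M\le1$ after a finite time. From then on $0\le u_\pm\le2$ and $|q_\pm|\le1$. Since $\p_\tau P=u_++u_--2\le2$, we get
\begin{equation}\label{P}
P\le2\tau+C .
\end{equation}

\noindent\emph{Step 2: the scalar field.}
For a constant $a\ge0$ put $\eta_\pm=f_\pm/\mu-a$. By (\ref{f}) and (\ref{mu}),
\[
\p_\mp\eta_\pm=-(Y+E-1)\eta_\pm-\eta_\mp+(\ell-a)Y-aE .
\]
Suppose that $|\ell-a|\le\Delta$ in the region considered, and let $M$ now be the maximum of $|\eta_\pm|$ on its slices. We have $Y-2\ge\delta Y/b$. So whenever $M>\max(a,2b\Delta/\delta)$,
\[
\Dini M\le-(Y-2)M+\Delta Y-E(M-a)\le-\tfrac12\delta M .
\]
Consequently, for $\tau\ge\tau'$,
\begin{equation}\label{M}
M(\tau)\le\max\bigl\{a,\ 2b\Delta/\delta,\ M(\tau')e^{-\delta(\tau-\tau')/2}\bigr\}.
\end{equation}
Taking $a=0$ and $\Delta=\lambda_*$ on the whole strip gives $|f_\pm|\le|f_\pm|/\mu\le C_1$.

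Next fix $\varepsilon>0$. Choose $T$ with $(C_1+\lambda)e^{-\delta T/2}\le\varepsilon$, and $\phi_0$ with $|\ell-\lambda|\le\delta\varepsilon/(2b)$ on $[\phi_0,\infty)$. Consider a point with $\tau\ge\tau_0+T$ and $\phi\ge\phi_0+C_1T$. Along a causal curve $d\phi/d\tau$ is a convex combination of $f_+$ and $f_-$. So $\phi\ge\phi_0$ throughout the causal past of this point, back to time $\tau-T$.

Applying (\ref{M}) there with $a=\lambda$ gives $|\eta_\pm|\le\lambda+\varepsilon$ at the point, and hence $\p_\tau\phi\le2\lambda+\varepsilon$. It follows that
\[
\phi\le(2\lambda+\varepsilon)\tau+C
\]
everywhere. Since $V$ is non-increasing and $\ell\to\lambda$, this and (\ref{P}) yield
\begin{equation}\label{twist}
\frac zy=\frac{K^2e^{P-6\tau}}{4V(\phi)}\le C_\varepsilon\exp\bigl\{[-4+(\lambda+\varepsilon)(2\lambda+\varepsilon)]\tau\bigr\}.
\end{equation}
The exponent is negative for small $\varepsilon$, because $\lambda^2<2$. Thus the twist becomes negligible.

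\subsection{Isotropization}

All limits below are uniform in $\theta$.

\medskip\noindent\emph{Step 3: the lapse.}
By Steps 1 and 2, $\bar B=\frac12(B_++B_-)$ is bounded. Equation (\ref{y}) gives $\p_\tau y\le y(C-y)$, so $y$ is bounded and $z\to0$. It also gives
\begin{equation}\label{h}
\p_\tau(1/y)=-(b+\bar B)/y+1+z/y .
\end{equation}
Hence $\liminf y\ge b$. From some time $\tau_1$ on, we have $y\ge2+\delta/2$ and $s\le2y$.

\medskip\noindent\emph{Step 4: the slope.}
We claim that $\ell(\phi)\to\lambda$. This is trivial if $\ell\equiv0$. Otherwise we show that $\phi\to+\infty$. The functions $\psi_\pm=\phi+f_\pm$ satisfy
\[
\p_\tau\phi=\tfrac12(\psi_++\psi_-)-\phi,\qquad\p_\mp\psi_\pm=\ell y-(s-1)f_\pm .
\]
For $0\le\varepsilon\le1$ and $\tau\ge\tau_1$, let $m_\varepsilon(\tau)$ be the minimum on the slice of $\phi$, $\psi_+-\varepsilon$ and $\psi_--\varepsilon$. Where $\phi$ attains it, $\p_\tau\phi\ge\varepsilon$. Where $\psi_\pm-\varepsilon$ attains it, we have $f_\pm\le\varepsilon$, and so
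\[
\p_\mp\psi_\pm\ge(\ell-2\varepsilon)y+\varepsilon,\qquad\phi\le m_\varepsilon+1+C_1 .
\]
We apply (\ref{dini}) to $-m_\varepsilon$. The choice $\varepsilon=0$ shows that $m_0$ is non-decreasing, so $\phi\ge m_0(\tau_1)$.

Given any large $L$, choose $\varepsilon>0$ such that $\ell\ge2\varepsilon$ on $[m_0(\tau_1),L+1+C_1]$. Then $m_\varepsilon$ grows at a rate of at least $\varepsilon$ until it reaches $L$. Since $m_0\ge m_\varepsilon$ and $m_0$ is non-decreasing, $\phi\ge L$ from then on.

\medskip\noindent\emph{Step 5: decay of the waves.}
Equations (\ref{u})--(\ref{f}) can be written as
\begin{equation}\label{pert}
\begin{aligned}
\p_\mp(u_\pm-1)&=-(s-1)(u_\pm-1)-(u_\mp-1)+2q_+q_--z,\\
\p_\mp q_\pm&=-(s-1)q_\pm-q_\mp-2(u_\pm-1)q_\mp,\\
\p_\mp(f_\pm-\lambda)&=-(s-1)(f_\pm-\lambda)-(f_\mp-\lambda)+(\ell-\lambda)y-\lambda z .
\end{aligned}
\end{equation}
The cubic terms cancel again in $\p_\mp d_\pm^2$. So the maximum $m$ of $d_\pm$ and $|f_\pm-\lambda|$ obeys
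\begin{equation}\label{m}
\Dini m\le-\bigl(\min_\theta s-2\bigr)m+\max_\theta\bigl(|\ell-\lambda|y+2z\bigr).
\end{equation}
By Steps 3 and 4, $m\to0$. Then $b+\bar B\to3-\lambda^2/2$, and (\ref{h}) gives $y\to3-\lambda^2/2$.

In the orthonormal frame dual to the three spatial squares in (\ref{metric}), we have
\begin{gather*}
Nk_{11}=\p_\tau\ln(N/c),\qquad Nk_{22}=1+\tfrac12\p_\tau P,\qquad Nk_{33}=1-\tfrac12\p_\tau P,\\
k_{12}=0,\qquad(Nk_{13})^2=z,\qquad Nk_{23}=\tfrac12(q_++q_-).
\end{gather*}
By (\ref{cN}), $\p_\tau\ln N\to\lambda^2/2$, $\p_\tau\ln c\to\lambda^2/2-1$ and $N|\bar\nabla\ln N|=|c\,\p_\theta\ln N|\to0$. Hence $Nk_{ij}\to\delta_{ij}$, so $NH\to1$ and $N\sigma\to0$. Also $Ne_0\phi\to\lambda$ and $N|\bar\nabla\phi|\to0$. The Hamiltonian constraint finally gives
\[
N^2\,\Rs=N^2\bigl(2\sigma^2-6H^2+(e_0\phi)^2+|\bar\nabla\phi|^2\bigr)+2y\to0 .
\]
This establishes (\ref{NH}).

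\medskip\noindent\emph{Step 6: completeness.}
Take a future inextendible causal geodesic with affine parameter $\varsigma$ and tangent $\mathcal Ee_0+v$, where $\mathcal E^2-|v|^2$ is $0$ or $1$. The slices are compact, so $\tau\to\infty$ along it. The geodesic equation gives
\[
\frac{d\tau}{d\varsigma}=\frac{\mathcal E}N,\qquad
\frac{d\mathcal E}{d\tau}=-\frac{Nk(v,v)}{\mathcal E}-N\,v\cdot\bar\nabla\ln N .
\]
At late times $Nk$ is uniformly positive definite and $N|\bar\nabla\ln N|\to0$. So $\mathcal E$ decreases whenever $\mathcal E\ge\sqrt2$, and it is therefore bounded. Moreover $N^2=y/V$ is bounded below by Steps 3 and 4. Hence $\varsigma=\int N\,d\tau/\mathcal E$ diverges.

\begin{theorem}
Let $V$ satisfy (\ref{V}). Every smooth $T^2$-symmetric solution of the form (\ref{metric}), whatever its twist and the size of its data, has no hair with slope $\lambda$ and is future causally geodesically complete.
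\end{theorem}

For a constant potential $V=\Lambda$, the limit $y\to3$ says that
\[
\nu+3\ln t\to2\ln\frac{3}{4\Lambda}.
\]
This implies the $\lambda$-asymptotics assumed in \cite{AR,Rad}. Radermacher's theorem, that $T^2$-symmetric solutions with constant potential and $\lambda$-asymptotics are future asymptotically de Sitter like, therefore holds without that assumption. Taking $\phi$ constant, the same is true of all $T^2$-symmetric vacuum spacetimes with $\Lambda>0$.

\subsection{Exponential potentials}

Let $V=V_0e^{-\lambda\phi}$ with $0\le\lambda<\sqrt2$. Take $\lambda_*=\lambda$ and write $\epsilon=e^{-\delta\tau}$. Since $4-2\lambda^2=4\delta$, (\ref{twist}) gives $z=O(\epsilon^2)$. As $2\delta<b$, equation (\ref{h}) gives $y\ge b-C\epsilon^2$. Then (\ref{m}) gives $m=O(\epsilon)$, and a second use of (\ref{h}) gives $y=b+O(\epsilon^2)$. Thus the variables
\[
W_\pm=\frac{(u_\pm-1,\ q_\pm,\ f_\pm-\lambda)}\epsilon,\qquad\mathcal Y=\frac{y-b}\epsilon,\qquad\mathcal Z=\frac z{\epsilon^2},\qquad\Gamma=\ln\frac c\epsilon
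\]
are bounded. By (\ref{cN}), (\ref{y}), (\ref{z}) and (\ref{pert}), they satisfy
\begin{equation}\label{sys}
\begin{gathered}
\p_\tau W_\pm\mp\epsilon e^\Gamma\p_\theta W_\pm=-W_+-W_-+\epsilon\mathcal P,\\
\p_\tau\mathcal Y=-2\mathcal Y+\epsilon\mathcal P,\qquad
\p_\tau\mathcal Z=-4\mathcal Z+\epsilon\mathcal P,\qquad
\p_\tau\Gamma=b-s=-\epsilon\mathcal Y-\epsilon^2\mathcal Z,
\end{gathered}
\end{equation}
where each $\mathcal P$ is a polynomial in $W_\pm$, $\mathcal Y$, $\mathcal Z$ and $\epsilon$. Subtracting the two signs in (\ref{y}), and in (\ref{z}), shows that $c\,\p_\theta s=O(\epsilon^2)$. So $\p_\theta s=O(\epsilon)$, and $\p_\theta\Gamma$ is bounded.

Let $m_j$ be the maximum modulus of the $j$-th $\theta$-derivatives of $W_\pm$, $\mathcal Y$, $\mathcal Z$ and $\Gamma$, and suppose that $m_0,\dots,m_{j-1}$ are bounded. Apply $\p_\theta^j$ to (\ref{sys}). The terms without a factor $\epsilon$ do not increase the maximum. The other terms, including the commutators with $\epsilon e^\Gamma\p_\theta$, are at most $C\epsilon(1+m_j)$; for $j=1$ this uses the bound on $\p_\theta\Gamma$. So $\Dini m_j\le C\epsilon(1+m_j)$. Since $\epsilon$ is integrable, every $m_j$ is bounded.

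It follows that $W_++W_-$ and $\mathcal Y$ both solve equations $\p_\tau X=-2X+O(\epsilon)$ in every $C^j$ norm. As $\delta<2$, they are $O(\epsilon)$. Hence the $\tau$-derivatives of $P$, $Q$, $\phi-\lambda\tau$, $y$ and $\Gamma$ are $O(\epsilon^2)$ in every $C^j$ norm. Moreover,
\[
N^2e^{-\lambda^2\tau}=y\,e^{\lambda(\phi-\lambda\tau)}/V_0,\qquad
e^{-\tau}N/c=Ne^{-\lambda^2\tau/2}e^{-\Gamma}.
\]
By (\ref{G}), $\p_\tau G_1$ and $\p_\tau G_2$ are $O(e^{-b\tau})$ in every $C^j$ norm. Integration gives the following result.

\begin{theorem}
Let $V=V_0e^{-\lambda\phi}$ with $0\le\lambda<\sqrt2$. For every smooth solution of the form (\ref{metric}) there are a smooth Riemannian metric $\bar g_\infty$ and a smooth function $\phi_\infty$ on $T^3$ with the following property. Put $N_\infty^2=(3-\lambda^2/2)e^{\lambda\phi_\infty}/V_0$. Then
\[
e^{-2\tau}\bar g-\bar g_\infty,\qquad\phi-\lambda\tau-\phi_\infty,\qquad e^{-\lambda^2\tau/2}N-N_\infty
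\]
and their first $\tau$-derivatives are $O(e^{-(2-\lambda^2)\tau})$ in $C^j(T^3)$ for every $j$.
\end{theorem}

The coordinate speed of light is now $O(\epsilon)$. So the spatial position of any observer converges to a point $x_\infty$, and at time $\tau$ the observer's causal past lies within coordinate distance $C\epsilon$ of $x_\infty$. In that region the metric agrees, up to a relative error $O(\epsilon)$, with the exact flat Friedmann solution
\[
-N_\infty(x_\infty)^2e^{\lambda^2\tau}d\tau^2+e^{2\tau}\bar g_\infty(x_\infty).
\]
The spatial derivatives of the error, measured in Hubble units, are also $O(\epsilon)$. Every observer therefore sees power law inflation, or de Sitter space if $\lambda=0$.

\section{Validity of CNHC in the Jordan frame}

Return to (\ref{action}) with constant $\beta$ and $U=V_0F^n$, $V_0>0$. By (\ref{conf}), $V=V_0e^{-\lambda\phi}$ with $\lambda=2\chi(2-n)$. The sign of $\beta$ is at our disposal, and we choose it so that $\lambda\ge0$. Then
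\[
\lambda^2=\tfrac83\beta^2(2-n)^2,\quad\lambda\chi=\tfrac43\beta^2(2-n),\quad
\gamma:=\tfrac12\lambda^2-\lambda\chi=\tfrac43\beta^2(n-1)(n-2).
\]
On the same slices, the conformal transformation gives
\[
\hat H=\sqrt F\,(H-\chi e_0\phi),\qquad\hat\sigma^2=F\sigma^2,\qquad\hat\rho=F^2\rho,\qquad\hat N=N/\sqrt F,
\]
\[
{}^{(3)}\!\hat R=F\bigl(\Rs+4\chi\bar\nabla^2\phi-2\chi^2|\bar\nabla\phi|^2\bigr).
\]
The terms with spatial derivatives of $\phi$ vanish in Bianchi models. In the $T^2$-symmetric case they are $O(e^{-2\tau})=o(H^2)$, by Theorem 3. So (\ref{NH}) implies $\hat H/(\sqrt FH)\to1-\lambda\chi$. If $\lambda\chi<1$, the Jordan metric eventually expands and
\begin{equation}\label{JNH}
\bigl(\hat\sigma^2+|{}^{(3)}\!\hat R|+\hat\rho/F+|\bar\nabla\ln F|_{\hat g}^2\bigr)\big/\hat H^2\to0 .
\end{equation}

Under the dominant and strong energy conditions, (\ref{C}) must be checked at $w=-\frac13$ and $w=1$. The first case is $\gamma<1$. The second is $\lambda^2+2\lambda\chi<6$, which follows from $\lambda^2<2$ and $\lambda\chi<1$.

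In the $T^2$-symmetric case, $\hat N$ is comparable to $e^{\gamma\tau}$, $\hat N\hat k_{ij}\to(1-\lambda\chi)\delta_{ij}$, and $c\,\p_\theta\ln\hat N\to0$. If $\gamma\ge0$, Step 6 applies to $\hat g$. If $\gamma<0$, then $\int\hat N\,d\tau$ converges, and every timelike curve has finite length to the future. We conclude as follows.

\begin{theorem}
Let $U=V_0F^n$, and suppose that
\begin{itemize}
\item[(a)] $\beta^2(2-n)^2<3/4$,
\item[(b)] $\beta^2(2-n)<3/4$.
\end{itemize}
Then every $T^2$-symmetric solution of Section 4 eventually expands in the Jordan frame and satisfies (\ref{JNH}). It is future causally geodesically complete in that frame if and only if $n\notin(1,2)$. Suppose in addition that
\begin{itemize}
\item[(c)] $\beta^2(n-1)(n-2)<3/4$.
\end{itemize}
Then eventual expansion and (\ref{JNH}) also hold for every Bianchi model of Section 3 whose matter satisfies the dominant and strong energy conditions. For $n\le1$, condition (a) implies (b) and (c).
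\end{theorem}

The limiting model has scale factor $e^{(1-\lambda\chi)\tau}$ and lapse proportional to $e^{\gamma\tau}$. It is de Sitter space for $n=1$ and $n=2$, and it ends in a big rip for $1<n<2$. For all other $n$ it is a power law with exponent $(1-\lambda\chi)/\gamma>1$. By Section 3, convergence to it can fail if (a) or (c) is strictly reversed. If (a) holds and (b) is strictly reversed, the $T^2$-symmetric Jordan metrics eventually contract.

For a constant potential $U$, the theorem requires only $\beta^2<3/16$. This includes all small couplings, which lie outside the window $1/8<\beta^2<1/4$ of \cite{MMBC}. Conversely, take $3/16<\beta^2<1/4$ and $F=e^{-\Phi}$, so that the conditions listed there are met. Then $\lambda^2>2$, and (\ref{open}) is an expanding Jordan frame solution on which ${}^{(3)}\!\hat R/\hat H^2$ is a non-zero constant. So the validity of the CNHC depends on the coupling and the potential together.

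We have not treated Bianchi type IX, the cases of equality, or ordinary matter in the inhomogeneous models. In particular, the question raised in \cite{AR} is settled here for vacuum and scalar fields, but not for Vlasov matter.

\end{document}
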